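\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\mcj}{\mathcal{J}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcu}{\mathcal{U}}
\DeclareMathOperator{\Real}{Re}

\title[Zeros of optimal approximants: short proofs]{Zeros of optimal polynomial approximants: \\ short proofs of the Jacobi matrix and Jentzsch-type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'en\'eteau, Khavinson, Liaw, Seco, and Simanek expressed the least modulus of a zero of an optimal polynomial approximant through the norm of a Jacobi matrix, found the extremal functions, and proved Jentzsch-type theorems for the zeros. We give short proofs of these results that need neither the theory of orthogonal polynomials nor potential theory. The Jentzsch-type theorems are obtained without the original restriction to quasi-integral weights.
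\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Throughout, $\omega=\{\omega_n\}_{n\geq0}$ is a sequence of positive numbers with
\begin{equation}\label{ratio}
\omega_0=1,\qquad\qquad \lim_{n\to\infty}\frac{\omega_n}{\omega_{n+1}}=1,
\end{equation}
and $H^2_\omega$ is the Hilbert space of power series $f(z)=\sum_{n\geq0}a_nz^n$ with
\[
\|f\|_\omega^2:=\sum_{n=0}^\infty|a_n|^2\omega_n<\infty.
\]
The weights $(n+1)^\alpha$ give the Dirichlet-type spaces $D_\alpha$, and the weights $\binom{\beta+n+1}{n}^{-1}$, $\beta>-1$, give the Bergman-type spaces $\mathcal{A}^2_\beta$.

We shall use three consequences of \eqref{ratio}. First, $\|f\|_\omega$ and $\|zf\|_\omega$ are equivalent norms. Second, $\omega_n^{1/n}\to1$. Hence $H^2_\omega$ contains every function analytic in a neighborhood of the closed unit disk $\overline{\bbD}$, its elements are analytic in $\bbD$, and by the Cauchy--Schwarz inequality point evaluations are uniformly bounded on compact subsets of $\bbD$. Third, if $R>1$, then $\omega_{k+1}\leq R^2\omega_k$ for all but finitely many $k$, so that
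\begin{equation}\label{shift}
\|z^nf\|_\omega\leq C_R\,R^n\|f\|_\omega,\qquad\qquad n\geq0.
\end{equation}

Let $\mcp_n$ denote the polynomials of degree at most $n$. The \emph{optimal approximant} of order $n$ to $1/f$ is the polynomial $p_n\in\mcp_n$ for which $\|p_nf-1\|_\omega$ is least. Equivalently, $p_nf$ is the orthogonal projection of $1$ onto $f\mcp_n$. If $f(0)=0$, then $p_n\equiv0$, so we always assume $f(0)\neq0$ when speaking of approximants. In that case $1$ is not orthogonal to $f$, and
\begin{equation}\label{atzero}
p_n(0)f(0)=\langle p_nf,1\rangle_\omega=\|p_nf\|_\omega^2\geq\|p_0f\|_\omega^2>0.
\end{equation}

These polynomials were used in \cite{BCLSS} to study cyclicity, and it was discovered in \cite{Sola} that their zeros can enter $\bbD$. The main results of B\'en\'eteau, Khavinson, Liaw, Seco, and Simanek \cite{Main} answer the following questions:
\begin{itemize}
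\item[(i)] What is the infimum $M_\omega$ of the moduli of the zeros of optimal approximants, over all $f$ and $n$, and when is it less than $1$?
\item[(ii)] Is the infimum attained, and by which functions?
\item[(iii)] For a fixed $f$, how are the zeros of $p_n$ distributed when $n$ is large?
\end{itemize}
Our aim is to reach the same answers by a much shorter route.

For (i) and (ii), the proof in \cite{Main} develops an idea credited there to McDougall. It reduces the problem to polynomials with positive coefficients, applies Lagrange multipliers, identifies the maximizers through Favard's theorem and the interlacing of zeros, and passes to the limit. An extremal function is then obtained from the essential spectrum of a Jacobi matrix and Poincar\'e's theorem on recurrences. The later survey \cite{BC} outlines the same argument and describes the existence of the extremal function as difficult. We replace these steps by one substitution and one inequality. The substitution turns (i) into a question about the numerical radius of a weighted shift, whose link with tridiagonal matrices is classical; see Stout \cite{Stout}.

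For (iii), the proof in \cite{Main} assumes that $\omega$ is \emph{quasi-integral}, that is, the norm is equivalent to the $L^2$ norm of a regular rotation invariant measure on $\overline{\bbD}$. It relies on the Stahl--Totik theory of regular measures and on a potential-theoretic equidistribution lemma, and it needs a separate argument for zeros that escape to infinity. We estimate the leading coefficient of $p_n$ by the Pythagorean theorem and then work with the reciprocals of the zeros. Estimating leading coefficients through consecutive best approximants is an idea from the work of Blatt, Saff, and Simkani \cite{BS,BSS}. The use of power sums of reciprocal zeros goes back to Szeg\H{o} \cite{Sz}; see \cite{Fe} for an exposition.

Section \ref{EP} sets up the extremal problem and states the main theorem, and Section \ref{Jacobi} completes its proof and answers (i) and (ii). Section \ref{Bergman} treats the spaces $\mathcal{A}^2_\beta$, Section \ref{Jentzsch} answers (iii), and Section \ref{Conc} contains two remarks. No result of \cite{Main} is assumed, and we indicate where one of its short computations is retained. Theorem numbers in \cite{Main} refer to the 2016 arXiv version.

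\section{An Extremal Problem}\label{EP}

For nonzero $f\in H^2_\omega$, set
\[
\Theta(f):=\frac{\langle f,zf\rangle_\omega}{\|zf\|_\omega^2},\qquad\qquad \mcu_\omega:=\sup_{f\neq0}|\Theta(f)|.
\]
We call $f$ \emph{extremal} if $|\Theta(f)|=\mcu_\omega$. The Cauchy--Schwarz inequality shows that $\mcu_\omega<\infty$. For $0<r<1$ the function $f=1/(1-rz)$ satisfies $f=1+rzf$, so $\Theta(f)=r$. Therefore $\mcu_\omega\geq1$.

The connection between $\Theta$ and zeros is known (see \cite{Sola,Seco}). We include its proof.

\begin{lemma}\label{zeros}
Every zero of an optimal approximant equals $1/\Theta(g)$ for some nonzero $g\in H^2_\omega$. If $g(0)\neq0$, the approximant of order $1$ to $1/g$ is a nonzero multiple of $1-\Theta(g)z$. Consequently $M_\omega=1/\mcu_\omega$.
\end{lemma}

\begin{proof}
If $p_n(z_0)=0$, write $p_nf=(z-z_0)g$ with $0\neq g\in f\mcp_{n-1}$. Since $zg\in f\mcp_n$,
\[
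0=\langle1,zg\rangle_\omega=\langle p_nf,zg\rangle_\omega=\|zg\|_\omega^2\,\bigl(1-z_0\Theta(g)\bigr).
\]
Similarly, if $u+vz$ is the approximant of order $1$ to $1/g$, then $(u+vz)g$ is orthogonal to $zg$. This gives $v=-u\Theta(g)$, and $u\neq0$ by \eqref{atzero}. The last assertion follows because $\Theta$ is continuous and the functions with $g(0)\neq0$ are dense.
\end{proof}

The main theorem is \cite[Theorem 2.1]{Main}.

\begin{theorem}\label{main}
Let $\omega$ satisfy \eqref{ratio}.
\begin{itemize}
\item[(A)] If $\omega_m<\omega_k/4$ for some $m>k\geq1$, then $\mcu_\omega>1$ and an extremal function exists.
\item[(B)] If $\omega$ is nondecreasing, then $\mcu_\omega=1$ and no extremal function exists.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with two computations from \cite{Main}. In case (B), since $f$ and $zf$ are linearly independent,
\[
|\langle f,zf\rangle_\omega|<\|f\|_\omega\|zf\|_\omega\leq\|zf\|_\omega^2.
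\]
Together with $\mcu_\omega\geq1$, this proves (B). In case (A), the polynomial $f=z^{k-1}+2(z^k+\cdots+z^{m-1})$ satisfies
\[
\langle f,zf\rangle_\omega-\|zf\|^2_\omega=\sum_{n\geq0}\omega_{n+1}a_n(a_{n+1}-a_n)=\omega_k-4\omega_m>0,
\]
so $\mcu_\omega>1$. The existence of an extremal function whenever $\mcu_\omega>1$ is part of Theorem \ref{jac} below.
\end{proof}

\section{The Extremal Problem and Jacobi Matrices}\label{Jacobi}

Put $c_0=0$ and $c_n=\sqrt{\omega_n/\omega_{n+1}}$ for $n\geq1$. The Jacobi matrix $\mcj_\omega$ is the bounded self-adjoint operator on $\ell^2$ given by
\[
(\mcj_\omega x)_n=c_nx_{n-1}+c_{n+1}x_{n+1},\qquad\qquad n\geq0,\quad x_{-1}=0.
\]
For $t\in\bbR$, let $F_t(z)=\sum_{n\geq0}P_n(t)z^n$, where $P_{-1}=0$, $P_0=1$, and
\begin{equation}\label{rec}
P_{n+1}(t)=tP_n(t)-\frac{\omega_n}{\omega_{n+1}}P_{n-1}(t).
\end{equation}
The $P_n$ are the monic polynomials that appear in \cite{Main}, but we need only their definition. The following statement corresponds to Theorems 4.2 and 4.4 and Corollary 4.5 there.

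\begin{theorem}\label{jac}
Let $\omega$ satisfy \eqref{ratio}.
\begin{itemize}
\item[(a)] $\mcu_\omega=\|\mcj_\omega\|/2$.
\item[(b)] A number $t>2$ belongs to the spectrum $\sigma(\mcj_\omega)$ if and only if $F_t\in H^2_\omega$, and then $\Theta(F_t)=t/2$.
\item[(c)] If $\|\mcj_\omega\|>2$, then $f^*:=F_{\|\mcj_\omega\|}$ is extremal. The extremal functions are exactly $Cf^*(e^{i\theta}z)$ with $C\neq0$ and $\theta\in\bbR$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\mcj=\mcj_\omega$. The substitution $x_n=\sqrt{\omega_{n+1}}\,a_n$ is a bijection between functions $f\in H^2_\omega$ and vectors $x\in\ell^2$. Under it, $\|zf\|_\omega=\|x\|$ and $\langle f,zf\rangle_\omega=\sum_{n\geq1}c_nx_n\overline{x_{n-1}}$. Hence
\begin{equation}\label{rayleigh}
2\Real\Theta(f)=\frac{\langle\mcj x,x\rangle}{\|x\|^2}.
\end{equation}
Dividing the $n$-th row of $\mcj x=tx$ by $\sqrt{\omega_{n+1}}$ gives the recursion \eqref{rec} for the $a_n$. Hence
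\begin{equation}\label{eigen}
\mcj x=tx\quad\Longleftrightarrow\quad f=a_0F_t.
\end{equation}

(a) Replacing $f(z)$ by $f(e^{i\theta}z)$ multiplies $\Theta(f)$ by $e^{i\theta}$. Thus $|\Theta|$, $|\Real\Theta|$ and $\Real\Theta$ have the same supremum, and \eqref{rayleigh} yields
\begin{equation}\label{sup}
2\,\mcu_\omega=\sup_{\|x\|=1}\langle\mcj x,x\rangle=\sup_{\|x\|=1}|\langle\mcj x,x\rangle|=\|\mcj\|.
\end{equation}

(b) If $F_t\in H^2_\omega$, then $t$ is an eigenvalue by \eqref{eigen}. Since $F_t$ has real coefficients, \eqref{rayleigh} gives $\Theta(F_t)=t/2$.

Conversely, let $t>2$ lie in $\sigma(\mcj)$. As $\mcj$ is self-adjoint, there are unit vectors $y^{(k)}$ with $\|\mcj y^{(k)}-ty^{(k)}\|\to0$. A subsequence converges coordinatewise to some $x\in\ell^2$, and $\mcj x=tx$ row by row. By \eqref{eigen}, it suffices to show that $x\neq0$. Fix $s\in(2,t)$, and choose $N$ so that $c_n+c_{n+1}\leq s$ for $n\geq N$. From $2|uv|\leq|u|^2+|v|^2$, every unit vector $y$ satisfies
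\[
\langle\mcj y,y\rangle\leq\sum_{n\geq0}(c_n+c_{n+1})|y_n|^2\leq s+\sum_{n<N}(c_n+c_{n+1})|y_n|^2.
\]
Taking $y=y^{(k)}$ and passing to the limit, we get $t\leq s+\sum_{n<N}(c_n+c_{n+1})|x_n|^2$. Thus $x\neq0$.

(c) Let $t=\|\mcj\|$. For every unit vector $x$,
\[
\|\mcj x-tx\|^2\leq2t\,\bigl(t-\langle\mcj x,x\rangle\bigr).
\]
With \eqref{sup}, this shows that $t\in\sigma(\mcj)$, so $f^*$ is extremal by (a) and (b). So are its nonzero multiples and their rotations. Conversely, rotate and scale an extremal $f$ so that $\Theta(f)=t/2$ and $\|x\|=1$. The same inequality gives $\mcj x=tx$, and $f$ is a multiple of $f^*$ by \eqref{eigen}.
\end{proof}

This finishes the proof of Theorem \ref{main}. Since $f^*(0)=1$, Lemma \ref{zeros} now answers questions (i) and (ii).

\begin{corollary}
We have $M_\omega=2/\|\mcj_\omega\|$. Some optimal approximant vanishes in $\bbD$ if and only if $\|\mcj_\omega\|>2$, and then the approximant of order $1$ to $1/f^*$ has a zero of modulus $M_\omega$. If $\omega$ is nondecreasing, no optimal approximant vanishes in $\overline{\bbD}$.
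\end{corollary}

\noindent\textit{Remarks.} (i) The proof of (b) is the usual argument for Weyl's theorem on compact perturbations, written out in this special case.

(ii) The further properties of $F_t$ noted in \cite{Main} are also immediate. In (b), $F_t$ is a critical point of $\Real\Theta$, because eigenvectors are critical points of the quotient \eqref{rayleigh}. Moreover, $\mcj x=tx$ implies
\[
\sup_{j\geq n}|x_j|\leq\frac st\,\sup_{j\geq n-1}|x_j|,\qquad\qquad n\geq N.
\]
So $x$ decays geometrically, and $F_t$ is analytic in a disk of radius greater than $1$.

\section{The Extremal Problem in Bergman-type Spaces}\label{Bergman}

In $\mathcal{A}^2_\beta$ the extremal problem can be solved by completing squares, without using Section \ref{Jacobi}. The identity below is an instance of the classical ground state representation of a Jacobi form. It gives the sharp constant in \cite[Theorem 5.1]{Main}.

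\begin{theorem}\label{berg}
In $\mathcal{A}^2_\beta$, $\beta>-1$, we have $M_\omega=2\sqrt{\beta+2}/(\beta+3)$. This is the modulus of the zero of the approximant of order $1$ to $1/f^*$, where
\[
f^*(z)=\left(1-\frac{z}{\sqrt{\beta+2}}\right)^{-(\beta+3)}.
\]
\end{theorem}

\begin{proof}
Let $b=\beta+2$, so that $\omega_n/\omega_{n+1}=(n+b)/(n+1)$. Put $\lambda=b^{-1/2}$ and $r_n=\lambda(n+b)/n$ for $n\geq1$. We claim that every $f\in\mathcal{A}^2_\beta$ satisfies
\[
\left(\lambda+\frac1\lambda\right)\|zf\|_\omega^2-2\Real\langle f,zf\rangle_\omega=\sum_{n=1}^\infty\frac{\omega_n}{r_n}\,|a_n-r_na_{n-1}|^2.
\]
On expanding the right side, the cross terms add up to $-2\Real\langle f,zf\rangle_\omega$. Since $\lambda b=1/\lambda$, the coefficient of $\omega_{n+1}|a_n|^2$ is
\[
\frac{n}{\lambda(n+1)}+\frac{\lambda(n+1+b)}{n+1}=\lambda+\frac1\lambda,\qquad\qquad n\geq0.
\]
This proves the claim. Thus $2\Real\Theta(f)\leq\lambda+1/\lambda$, with equality exactly when $a_n=r_na_{n-1}$ for all $n\geq1$, that is, when $f$ is a multiple of $(1-\lambda z)^{-b-1}=f^*$. By rotation, $2\,\mcu_\omega=\lambda+1/\lambda$, and Lemma \ref{zeros} completes the proof.
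\end{proof}

\noindent\textit{Remark.} The cited theorem also lists all of $\sigma(\mcj_\omega)\cap(2,\infty)$. For completeness we repeat, in brief, the computation of \cite{Main}. Write any $t>2$ as $\lambda+1/\lambda$ with $0<\lambda<1$. Multiplied by $n+1$, the recursion \eqref{rec} says that
\[
(1-tz+z^2)F_t'=\bigl(t-(b+1)z\bigr)F_t,\qquad\qquad F_t(0)=1.
\]
Logarithmic differentiation confirms that the solution is
\[
F_t(z)=(1-z/\lambda)^m(1-\lambda z)^{-m-b-1},\qquad\qquad m=\frac{b\lambda^2-1}{1-\lambda^2}.
\]
If $m$ is a nonnegative integer, $F_t$ is analytic in $|z|<1/\lambda$. Otherwise it is singular at $\lambda\in\bbD$. Since $\lambda^2=(m+1)/(m+b)$, Theorem \ref{jac}(b) shows that $\sigma(\mcj_\omega)\cap(2,\infty)$ consists of the numbers
\[
\frac{2m+\beta+3}{\sqrt{(m+1)(m+\beta+2)}},\qquad\qquad m=0,1,2,\ldots.
\]

\section{Jentzsch-Type Theorems}\label{Jentzsch}

Fix $f\in H^2_\omega$ with $f(0)\neq0$, and let $W_f$ be the orthogonal projection of $1$ onto the closure of $\bigcup_nf\mcp_n$. Then $p_nf\to W_f$ in norm. If $r<1$ and $f$ has no zero on the circle $|z|=r$, the maximum principle and the boundedness of point evaluations give
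\begin{equation}\label{local}
\max_{|z|\leq r}|q(z)|\leq K_r\|qf\|_\omega
\end{equation}
for all polynomials $q$. Such $r$ exist arbitrarily close to $1$. Hence $p_n$ converges locally uniformly in $\bbD$ to the analytic function $g:=W_f/f$, and $g(0)\neq0$ by \eqref{atzero}.

The next theorem contains Theorems 6.1 and 6.2 of \cite{Main}, where $\omega$ is assumed to be quasi-integral. We write $\bbT$ for the unit circle and count zeros with multiplicity.

\begin{theorem}\label{J}
Let $\omega$ satisfy \eqref{ratio}, let $f(0)\neq0$, and suppose that $W_f/f$ has a singularity on $\bbT$. Then, along a subsequence, $\deg p_n=n$ and the measures $\frac1n\sum_{p_n(z)=0}\delta_z$ converge weak* to normalized arc length on $\bbT$. In particular:
\begin{itemize}
\item[(a)] for each $\varepsilon>0$, the number $\tau_\varepsilon(n)$ of zeros of $p_n$ in $|z|\leq1+\varepsilon$ satisfies $\limsup_{n\to\infty}\tau_\varepsilon(n)/n=1$;
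\item[(b)] every point of $\bbT$ is a limit point of zeros of the $p_n$.
\end{itemize}
\end{theorem}

We first prove a substitute for the Cauchy--Hadamard formula.

\begin{lemma}\label{lead}
Under the hypotheses of Theorem \ref{J}, the coefficient $\ell_n$ of $z^n$ in $p_n$ satisfies $\limsup_{n\to\infty}|\ell_n|^{1/n}\geq1$.
\end{lemma}

\begin{proof}
Let $d_n=p_n-p_{n-1}$. Both $p_nf-1$ and $p_{n-1}f-1$ are orthogonal to $f\mcp_{n-1}$, hence so is $d_nf$. Since $\ell_nz^n-d_n\in\mcp_{n-1}$, the Pythagorean theorem gives
\[
\|d_nf\|_\omega\leq|\ell_n|\,\|z^nf\|_\omega.
\]
Let $r<1<R$, with $r$ as in \eqref{local}. The maximum principle for $d_n(z)/z^n$ in $|z|\geq r$, followed by \eqref{local} and \eqref{shift}, yields
\begin{equation}\label{growth}
\max_{|z|\leq R}|d_n(z)|\leq K_r\left(\frac Rr\right)^n\|d_nf\|_\omega\leq C\left(\frac{R^2}{r}\right)^n|\ell_n|,
\end{equation}
with $C$ independent of $n$. If the lemma were false, we could take $r$ and $R$ so close to $1$ that the right side is summable. Then $p_0+\sum_{n\geq1}d_n$ would continue $g$ analytically to $|z|<R$, contrary to the hypothesis.
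\end{proof}

\begin{proof}[Proof of Theorem \ref{J}]
By Lemma \ref{lead}, there is an infinite set $\mcn\subseteq\bbN$ on which $\ell_n\neq0$ and $\liminf|\ell_n|^{1/n}\geq1$. For $n\in\mcn$, write
\[
p_n(z)=p_n(0)\prod_{j=1}^n(1-w_{j,n}z),\qquad\qquad\nu_n=\frac1n\sum_{j=1}^n\delta_{w_{j,n}}.
\]
Because $p_n\to g$ and $g(0)\neq0$, the zeros of the $p_n$ avoid a fixed disk about $0$. So the $\nu_n$ are supported in a fixed compact set. Let $\nu$ be any weak* limit point of $\{\nu_n\}_{n\in\mcn}$. By Hurwitz's theorem, for each $r<1$ the number of zeros of $p_n$ in $|z|\leq r$ is bounded in $n$. Therefore $\nu$ is a probability measure on $\overline{\bbD}$.

The inequality of arithmetic and geometric means gives
\[
\int|w|\,d\nu_n\geq\prod_{j=1}^n|w_{j,n}|^{1/n}=\left|\frac{\ell_n}{p_n(0)}\right|^{1/n}.
\]
Hence $\int|w|\,d\nu\geq1$, and $\nu$ is carried by $\bbT$. Next, near the origin,
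\[
\sum_{k=1}^\infty\left(\int w^k\,d\nu_n\right)z^k=-\frac1n\,\frac{zp_n'(z)}{p_n(z)}\longrightarrow0
\]
uniformly, since $p_n'/p_n\to g'/g$ there. Thus $\int w^k\,d\nu=0$ for all $k\geq1$, and by conjugation for all $k\leq-1$. So $\nu$ is normalized arc length, and $\nu_n\to\nu$ along $\mcn$.

If $\varphi$ is continuous with compact support in $\bbC$, then $\varphi(1/w)$ extends continuously to $w=0$, and
\[
\frac1n\sum_{p_n(z)=0}\varphi(z)=\int\varphi(1/w)\,d\nu_n\longrightarrow\int\varphi(1/w)\,d\nu=\int\varphi\,d\nu,\qquad n\in\mcn.
\]
This is the asserted convergence. For (a), take $0\leq\varphi\leq1$ equal to $1$ on $\bbT$ and supported in $|z|\leq1+\varepsilon$. For (b), take a bump function supported near the given point.
\end{proof}

\section{Concluding Remarks}\label{Conc}

\subsection{} A quasi-integral sequence is bounded, because $|z^n|\leq1$ on $\overline{\bbD}$. The Jentzsch-type theorems of \cite{Main} therefore do not apply to the Dirichlet space, or to any $D_\alpha$ with $\alpha>0$. Theorem \ref{J} covers these spaces, and we have not found this extension in the literature. Acuaviva and Seco \cite{AS} prove a related equidistribution theorem for the zeros of $1-p_nf$, for certain polynomials $f$.

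\subsection{} The singularity hypothesis in Theorem \ref{J} is also necessary. Suppose that $g$ is analytic in a disk of radius greater than $1$, and let $T_n$ be its Taylor polynomials. By \eqref{shift}, $T_nf$ converges in norm to $gf=W_f$ at a geometric rate. So does $p_nf$, which is the point of $f\mcp_n$ nearest to $W_f$. The first inequality in \eqref{growth} then shows that $p_n\to g$ uniformly on a disk of radius greater than $1$. Consequently, zeros of the $p_n$ can accumulate on $\bbT$ only at the finitely many zeros of $g$.

\begin{thebibliography}{99}

\bibitem{AS} A. Acuaviva and D. Seco, \emph{Equidistribution of zeros of some polynomials related to cyclic functions}, arXiv:2110.06788.

\bibitem{BC} C. B\'en\'eteau and R. Centner, \emph{A survey of optimal polynomial approximants, applications to digital filter design, and related open problems}, arXiv:2102.01725.

\bibitem{BCLSS} C. B\'en\'eteau, A. Condori, C. Liaw, D. Seco, and A. Sola, \emph{Cyclicity in Dirichlet-type spaces and extremal polynomials}, J. Anal. Math. \textbf{126} (2015), 259--286.

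\bibitem{Main} C. B\'en\'eteau, D. Khavinson, C. Liaw, D. Seco, and B. Simanek, \emph{Zeros of optimal polynomial approximants: Jacobi matrices and Jentzsch-type theorems}, Rev. Mat. Iberoam. \textbf{35} (2019), 607--642; arXiv:1606.08615.

\bibitem{Sola} C. B\'en\'eteau, D. Khavinson, C. Liaw, D. Seco, and A. Sola, \emph{Orthogonal polynomials, reproducing kernels, and zeros of optimal approximants}, J. London Math. Soc. (2) \textbf{94} (2016), 726--746.

\bibitem{BS} H.-P. Blatt and E. B. Saff, \emph{Behavior of zeros of polynomials of near best approximation}, J. Approx. Theory \textbf{46} (1986), 323--344.

\bibitem{BSS} H.-P. Blatt, E. B. Saff, and M. Simkani, \emph{Jentzsch--Szeg\H{o} type theorems for the zeros of best approximants}, J. London Math. Soc. (2) \textbf{38} (1988), 307--316.

\bibitem{Fe} J. L. Fern\'andez, \emph{Zeros of sections of power series: deterministic and random}, arXiv:1507.02843.

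\bibitem{Seco} D. Seco, \emph{Some problems on optimal approximants}, arXiv:1510.05459.

\bibitem{Stout} Q. F. Stout, \emph{The numerical range of a weighted shift}, Proc. Amer. Math. Soc. \textbf{88} (1983), 495--502.

\bibitem{Sz} G. Szeg\H{o}, \emph{\"Uber die Nullstellen von Polynomen, die in einem Kreise gleichm\"assig konvergieren}, Sitzungsber. Berliner Math. Ges. \textbf{21} (1922), 59--64.

\end{thebibliography}

\end{document}
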